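# Uniqueness of Equilibrium in Dynamic Spatial Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic spatial models predict how workers move across regions and sectors after a shock. Applied work computes one equilibrium path and reports it as the prediction, without a guarantee that it is the only one. This paper shows that uniqueness is governed by income dispersion. For a class of models that contains Caliendo, Dvorkin and Parro (2019), I derive an explicit threshold such that at most one rational expectations equilibrium keeps the ratio of the highest to the lowest income below it. The result holds in every geography and under aggregate uncertainty. The threshold is sharp: above it there can be several equilibria, even without externalities. I also give conditions, checkable on a single path, that exclude all other equilibria, including sunspot equilibria.

## 1 Introduction

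Models with forward-looking migration are a standard tool for studying slow adjustment. How long does a region take to recover from import competition? Where will people live as the climate warms? Following Artuç, Chaudhuri and McLaren (2010) and Caliendo, Dvorkin and Parro (2019), researchers answer such questions by computing a path of wages and migration flows from an observed initial allocation.

This practice needs the path to be unique. Workers move in response to future real incomes, and those incomes depend on where other workers move, so expectations could be self-fulfilling. To my knowledge, it has remained open whether the transition path in Caliendo, Dvorkin and Parro (2019) is unique, and under what conditions.

I show that the answer depends on two numbers. The first is

$$\Gamma=\frac{\nu(1-\beta)}{\beta}-\alpha ,$$

where $\beta$ is the discount factor, $\nu$ is the dispersion of taste shocks, and $\alpha$ is the elasticity of amenities with respect to local population. The second is the ratio $R$ of the highest to the lowest nominal income among mobile workers. At most one equilibrium satisfies

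$$\frac{(\sqrt R-1)^2}{2\sqrt R}<\Gamma$$

at all dates. The result allows any number of regions and sectors, input-output linkages, asymmetric trade and migration costs, and random fundamentals. For every $\beta$, $\nu$ and $\alpha$, the bound cannot be relaxed.

A researcher will also want to exclude equilibria with more dispersed incomes than the one she has computed. I give two conditions that do so. In the one-sector gravity model with a trade elasticity of at least one, the inequality above is enough whenever each location spends at least half of its income at home.

Some condition is needed even when there are no externalities. I construct a gravity economy with symmetric iceberg costs and two equilibria. I also construct an economy with constant fundamentals that starts in a steady state and can leave it purely because workers expect it to.

These results add to work on the equilibrium properties of spatial models. The closest papers are Cameron, Chaudhuri and McLaren (2007), Allen and Donaldson (2022) and Kleinman, Liu and Redding (2023). The proof starts from the monotonicity method of Lasry and Lions (2007), although the models considered here do not satisfy their monotonicity condition.

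Section 2 sets up the model. Section 3 gives the uniqueness results and relates them to earlier work. Section 4 gives the multiplicity results, Section 5 evaluates the thresholds at standard parameter values, and Section 6 closes. The remaining proofs are in the appendices.

## 2 Dynamic Spatial Models

This section describes the economy within a period and then the migration decision that links periods.

### 2.1 Technology and Key Assumption

Time is $t=0,1,\dots$, and public information is a filtration $(\mathcal F_t)$, which may contain sunspots. All fundamentals are adapted to it. A unit mass of workers is spread over $N$ *cells*, such as region-sector pairs, with populations $L_{it}$. Some cells may be *non-market* cells, such as non-employment, where real consumption is exogenous. There may also be finitely many types of immobile households, such as landlords or foreign countries, with exogenous masses.

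Let $n$ index the market cells and the immobile types. There are finitely many primary factors $f$, with prices $q_{ft}>0$. A household of type $n$ owns a nonzero, nonnegative bundle $b_{nt}$ of factors. Its income is $w_{nt}=q_t\cdot b_{nt}$ and its real consumption is $c_{nt}=w_{nt}/P_{nt}(q_t)$. The price index $P_{nt}$ is the factor cost of one unit of consumption, so it summarizes tastes, technologies and trade costs.

**Assumption 1.** *Each $P_{nt}$ is positive, continuously differentiable, nondecreasing and homogeneous of degree one, and $\log P_{nt}$ is concave in $\log q$.*

The shares $\lambda_{nft}=\partial\log P_{nt}/\partial\log q_f$ are nonnegative and sum to one over $f$. Factor markets clear when

$$q_{ft}\sum_n L_{nt}b_{nft}=\sum_n w_{nt}L_{nt}\lambda_{nft}\qquad\text{for all }f. \tag{1}$$

This description in terms of factor content follows Adão, Costinot and Donaldson (2017). Assumption 1 holds when Cobb–Douglas and CES aggregators with elasticities of at least one are nested. Appendix C verifies it for Caliendo, Dvorkin and Parro (2019).

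A leading special case is the *one-sector gravity model*. Each location is a cell, each worker owns one unit of local labor, and

$$P_{it}=\Big(\sum_j(\tau_{ijt}w_{jt}/Z_{jt})^{-\theta}\Big)^{-1/\theta}.$$

Here $\theta>0$ is the trade elasticity, $\tau_{ijt}$ is an iceberg cost, $Z_{jt}$ is productivity, and $\lambda_{iit}$ is the home expenditure share.

### 2.2 Migration and Equilibrium

Flow utility in cell $i$ is $U_{it}=\log A_{it}+\alpha\log L_{it}+\log c_{it}$, where $A_{it}$ is an exogenous amenity. Moving from $i$ to $j$ costs $\kappa_{ijt}\in[0,\infty]$, with $\kappa_{iit}=0$. Workers discount at $\beta\in(0,1)$ and draw Gumbel taste shocks with scale $\nu>0$. Values, migration shares and populations therefore satisfy

$$V_{it}=U_{it}+\nu\log\sum_j e^{(\beta\mathbb E_tV_{j,t+1}-\kappa_{ijt})/\nu}, \tag{2}$$

$$\mu_{ijt}=\frac{e^{(\beta\mathbb E_tV_{j,t+1}-\kappa_{ijt})/\nu}}{\sum_k e^{(\beta\mathbb E_tV_{k,t+1}-\kappa_{ikt})/\nu}},\qquad L_{j,t+1}=\sum_iL_{it}\mu_{ijt}. \tag{3}$$

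Fix strictly positive initial populations $L_0$. An *equilibrium* is an adapted process $(q_t,L_t,V_t)$ that satisfies (1)–(3), with $V_t$ integrable and $\beta^t\,\mathbb E\max_i|V_{it}|\to0$. Convergence to a steady state is not required. I identify two equilibria if their populations, values and real incomes agree almost surely.

The *income ratio* $R_t$ is the largest value of $w_{it}/w_{jt}$ over pairs of market cells. Immobile households do not enter it.

## 3 Uniqueness

This section states the uniqueness results and derives them from two inequalities, one for migration and one for trade. Assumption 1 is maintained throughout.

### 3.1 The Threshold

For $R\ge1$ and $\gamma\ge0$, define

$$C(R)=\frac{(\sqrt R-1)^2}{2\sqrt R},\qquad \bar R(\gamma)=\Big(1+\gamma+\sqrt{\gamma(2+\gamma)}\Big)^2 .$$

The function $C$ is increasing, and $\bar R$ is its inverse.

**Proposition 1.** *Let $\Gamma>0$. At most one equilibrium satisfies $R_t<\bar R(\Gamma)$ almost surely for all $t\ge1$.*

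### 3.2 Checking Uniqueness from One Path

The next result places no restriction on the competing equilibrium.

**Proposition 2.** *Suppose that an equilibrium satisfies one of the following, almost surely for all $t\ge1$:*

*(a) $R_t<1+\Gamma$;*

*(b) the economy is a one-sector gravity model with $\theta\ge1$, and there is a number $\bar w_t>0$ such that*

$$(w_{it}-\bar w_t)^2<4\Gamma\lambda_{iit}\,w_{it}\bar w_t\qquad\text{for all }i. \tag{4}$$

*Then it is the only equilibrium.*

Take $\bar w_t$ to be the geometric mean of the highest and lowest wages. If all home shares are at least $\underline\lambda$, condition (4) then follows from $R_t<\bar R(2\underline\lambda\Gamma)$. The condition uses only wages and home shares, which dynamic hat algebra delivers without the levels of the fundamentals.

**Remark 1.** With deterministic fundamentals, a perfect-foresight equilibrium is an equilibrium for every filtration. If it satisfies Proposition 2, there are therefore no sunspot equilibria.

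### 3.3 Two Inequalities

Consider two equilibria, and mark the second with primes. Write $x_{it}=L'_{it}/L_{it}$ and $r_{it}=\log(c'_{it}/c_{it})$, and define

$$J_t=\sum_iL_{it}(x_{it}-1)\log x_{it},\qquad Q_t=\sum_iL_{it}(x_{it}-1)\,r_{it}.$$

The term $J_t$ is the symmetrized Kullback–Leibler divergence between the two populations. It is positive unless they coincide. The term $Q_t$ measures whether the cells that gain workers also gain real income.

**Lemma 1 (migration).** *For every $T\ge2$,*

$$\sum_{t=1}^{T-1}\beta^t\,\mathbb E[\Gamma J_t-Q_t]\le\beta^T\,\mathbb E\big[(L'_T-L_T)\cdot(V'_T-V_T)\big]. \tag{5}$$

**Lemma 2 (trade).** *At every date and in every state:*

*(i) $Q_t\le C(\max\{R_t,R'_t\})\,J_t$.*

*(ii) $Q_t\le(R_t-1)\,J_t$.*

*(iii) In the one-sector gravity model with $\theta\ge1$, for any $\bar w>0$,*

$$Q_t\le\sum_i\frac{(w_{it}-\bar w)^2}{4\lambda_{iit}w_{it}\bar w}\,L_{it}(x_{it}-1)\log x_{it}.$$

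*(iv) If $L_t=L_t'$, then all real incomes coincide at date $t$.*

Lemma 1 says that workers sustain a different allocation only if it rewards them enough. Lemma 2 limits the reward that trade can provide. Trade lowers the real income of growing cells on average when cells are weighted by income. Migration weights them by population, and the gap between the two weightings is income dispersion.

*Proof of Propositions 1 and 2.* Under the respective hypotheses, parts (i)–(iii) of Lemma 2 give $\Gamma J_t-Q_t\ge0$, with strict inequality when $J_t>0$. The right side of (5) tends to zero as $T\to\infty$. Hence $J_t=0$ almost surely for all $t$, so $L=L'$. By part (iv), $U=U'$. Equation (2) then gives

$$\max_i|V'_{it}-V_{it}|\le\beta\,\mathbb E_t\max_i|V'_{i,t+1}-V_{i,t+1}|.$$

Iterating and using the terminal condition yields $V=V'$. ∎

**Remark 2.** Algorithms usually impose a steady state at some date $T$. The proof of (5) uses only the equations dated before $T$, so it also bounds the error from this step. In a deterministic gravity economy with $\theta\ge1$, suppose that the computed path solves these equations and satisfies (4) for $1\le t<T$ with $\Gamma-\eta$ in place of $\Gamma$, where $\eta>0$. By (5), Lemma 2(iii) and Pinsker's inequality, every perfect-foresight equilibrium satisfies

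$$\|L'_t-L_t\|_1^2\le 2\eta^{-1}\beta^{T-t}\max_i|V'_{iT}-V_{iT}|,\qquad t<T.$$

### 3.4 Relation to the Literature

**Planning problems.** Cameron, Chaudhuri and McLaren (2007) characterize equilibrium through a planner's problem in a model with risk-neutral workers. With logarithmic utility, the marginal utility of income differs across cells, and that argument is unavailable. Propositions 1 and 3 determine how much it can differ before uniqueness fails.

**Conditions on elasticities.** Allen, Arkolakis and Li (2024) give spectral radius conditions for uniqueness in spatial models. Allen and Donaldson (2022) give conditions of this type for a related one-sector dynamic model. Kleinman, Liu and Redding (2023) give one for the steady state of a model with capital, and characterize its linearized transition. Such conditions do not depend on geography. Proposition 4(a) shows that in the present gravity model no condition of that kind can cover $\Gamma<1/(1+\theta)$, a range that includes standard calibrations without congestion.

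**Mean field games.** Pairing differences in values with differences in populations is the method of Lasry and Lions (2007). Gomes, Mohr and Souza (2010) apply it in discrete time with finitely many states. Its usual form assumes $Q_t+\alpha J_t\le0$, which fails here. Cirant and Porretta (2021) show that diffusion can offset mild failures of monotonicity. In Lemma 1, taste shocks play that role, and the log-sum inequality gives the exact allowance.

**History and expectations.** In Krugman (1991) and Matsuyama (1991), self-fulfilling reallocation comes from increasing returns. In the examples below it can come from the terms of trade alone.

## 4 Multiplicity

This section shows that the threshold is sharp and that multiplicity arises in simple economies.

**Proposition 3.** *Fix $\beta$, $\nu$, $\alpha$ and $R>1$ with $C(R)>\Gamma$. There is an economy satisfying Assumption 1, with bounded deterministic fundamentals and finite symmetric migration costs, that has two equilibria with $R_t<R$ at all dates.*

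Thus $\bar R(\Gamma)$ cannot be replaced by any larger number in Proposition 1. When $\Gamma\le0$, arbitrarily little income dispersion allows multiplicity. The construction uses many goods and migration costs that change over time. The next result removes each of these features in turn.

**Proposition 4.** *(a) Let $\theta>0$ and $R>1$, and suppose that*

$$\frac1{1+\theta}\bigg(\frac{\sqrt R-1}{\sqrt R+1}\bigg)^2>\Gamma .$$

*Then the economy in Proposition 3 can be taken to be a one-sector gravity model with four locations and finite symmetric iceberg costs, with $\tau_{ii}=1\le\tau_{ij}$.*

*(b) Let $\alpha=0$ and $R>1$, and suppose that $(1-R^{-1/4})^2>\Gamma$. There is an economy satisfying Assumption 1, with two cells, one immobile household and constant fundamentals, that has a steady state and a second equilibrium with the same initial populations. In both, $R_t=R$ at all dates.*

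In part (b), both cells produce the export good, and the poorer cell spends a larger share on imports. A shift of workers to the richer cell raises import demand and worsens the terms of trade. This hurts the poorer cell more, which justifies the shift.

## 5 Thresholds at Standard Parameter Values

Table 1 evaluates the bounds at $\alpha=0$, using the quarterly and annual estimates of $\nu$ in Caliendo, Dvorkin and Parro (2019). The last row adds a fixed housing stock to the one-sector model, with expenditure share $\xi$ and landlords who spend their rents locally on traded goods. Flow utility is then $(1-\xi)\log(w/P)-\xi\log L$ plus an exogenous term. Dividing utility by $1-\xi$ returns the model of Section 2, with $\Gamma$ replaced by $(\Gamma+\xi)/(1-\xi)$.

| Parameters | $\Gamma$ | $\bar R(\Gamma)$ | $\bar R(\Gamma/2)$ |
|---|---|---|---|
| $\beta=0.99$, $\nu=5.34$ | 0.054 | 1.92 | 1.59 |
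| $\beta=0.96$, $\nu=2.02$ | 0.084 | 2.26 | 1.78 |
| $\beta=0.96$, $\nu=2.02$, $\xi=0.25$ | 0.446 | 6.20 | 3.71 |

*Table 1: Bounds on the income ratio. The bound $\bar R(\Gamma)$ is the sharp threshold of Proposition 1. In the gravity model with $\theta\ge1$, staying below it excludes all other equilibria if home shares are at least $1/2$. The last column does the same for home shares of at least $1/4$.*

For the parameters in the first row, Proposition 4(b) gives self-fulfilling migration at an income ratio of $2.9$. With $\theta=4$, Proposition 4(a) gives two equilibria in a gravity model with income ratios below $10$.

## 6 Conclusion

Transition paths in dynamic spatial models need not be unique, even without externalities. Uniqueness holds among equilibria whose income dispersion stays below an explicit and sharp threshold, and it can be certified against all alternatives from a single path. The sharpness statement concerns the general class; I do not claim that the conditions in Proposition 2 are necessary. The analysis takes existence as given, and it does not cover productivity spillovers, capital accumulation or tariff revenue.

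## References

Adão, R., A. Costinot and D. Donaldson (2017): "Nonparametric Counterfactual Predictions in Neoclassical Models of International Trade," *American Economic Review*, 107.

Allen, T., C. Arkolakis and X. Li (2024): "On the Equilibrium Properties of Spatial Models," *American Economic Review: Insights*, 6.

Allen, T. and D. Donaldson (2022): "Persistence and Path Dependence in the Spatial Economy," NBER Working Paper 28059, revised.

Artuç, E., S. Chaudhuri and J. McLaren (2010): "Trade Shocks and Labor Adjustment: A Structural Empirical Approach," *American Economic Review*, 100.

Caliendo, L., M. Dvorkin and F. Parro (2019): "Trade and Labor Market Dynamics: General Equilibrium Analysis of the China Trade Shock," *Econometrica*, 87.

Cameron, S., S. Chaudhuri and J. McLaren (2007): "Trade Shocks and Labor Adjustment: Theory," NBER Working Paper 13463.

Cirant, M. and A. Porretta (2021): "Long Time Behavior and Turnpike Solutions in Mildly Non-Monotone Mean Field Games," *ESAIM: Control, Optimisation and Calculus of Variations*, 27.

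Gomes, D., J. Mohr and R. Souza (2010): "Discrete Time, Finite State Space Mean Field Games," *Journal de Mathématiques Pures et Appliquées*, 93.

Kleinman, B., E. Liu and S. Redding (2023): "Dynamic Spatial General Equilibrium," *Econometrica*, 91.

Krugman, P. (1991): "History versus Expectations," *Quarterly Journal of Economics*, 106.

Lasry, J.-M. and P.-L. Lions (2007): "Mean Field Games," *Japanese Journal of Mathematics*, 2.

Matsuyama, K. (1991): "Increasing Returns, Industrialization, and Indeterminacy of Equilibrium," *Quarterly Journal of Economics*, 106.

# Appendix

## A Details for Uniqueness

### A.1 Proof of Lemma 1

Let $\Delta$ denote the primed minus the unprimed variable. Put $v_t=\Delta V_t$ and $\bar v_t=\mathbb E_tv_{t+1}$. Equations (2) and (3) give the dynamic hat algebra relations of Caliendo, Dvorkin and Parro (2019):

$$v_{it}=\Delta U_{it}+\nu\log\sum_j\mu_{ijt}e^{\beta\bar v_{jt}/\nu},\qquad \mu'_{ijt}=\mu_{ijt}\,e^{(\beta\bar v_{jt}-v_{it}+\Delta U_{it})/\nu}. \tag{6}$$

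The first relation shows that $\Delta U_t$ is integrable.

The flows $F_{ij}=L_{it}\mu_{ijt}$ and $F'_{ij}=L'_{it}\mu'_{ijt}$ have the same support. On it,

$$\nu\log(F'_{ij}/F_{ij})=\nu\log x_{it}+\beta\bar v_{jt}-v_{it}+\Delta U_{it}.$$

Multiply by $F'_{ij}-F_{ij}$ and sum over $i$ and $j$. The column sums of $F$ and $F'$ are $L_{t+1}$ and $L'_{t+1}$, so the log-sum inequality gives

$$\sum_{i,j}(F'_{ij}-F_{ij})\log(F'_{ij}/F_{ij})\ge J_{t+1}.$$

Since $\Delta L_t\cdot\Delta U_t=\alpha J_t+Q_t$, we obtain

$$\nu(J_{t+1}-J_t)\le\beta\,\Delta L_{t+1}\cdot\bar v_t-\Delta L_t\cdot v_t+\alpha J_t+Q_t. \tag{7}$$

We have $J_0=0$, so induction shows that each $J_t$, and hence each $Q_t$, is integrable.

Because $L_{t+1}$ and $L'_{t+1}$ are $\mathcal F_t$-measurable, $\mathbb E[\Delta L_{t+1}\cdot\bar v_t]=\mathbb E[\Delta L_{t+1}\cdot v_{t+1}]$. Take expectations in (7), multiply by $\beta^t$, and sum over $0\le t<T$. The value terms telescope and $\Delta L_0=0$, which leaves

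$$\frac{\nu(1-\beta)}\beta\sum_{t=1}^{T-1}\beta^t\,\mathbb EJ_t+\nu\beta^{T-1}\mathbb EJ_T\le\beta^T\mathbb E[\Delta L_T\cdot v_T]+\sum_{t=1}^{T-1}\beta^t\,\mathbb E[\alpha J_t+Q_t].$$

Dropping the nonnegative term in $J_T$ gives (5). ∎

### A.2 A Scalar Inequality

Let $\psi(r)=e^r-1-r\ge0$. Let $\Lambda(x)=(x-1)/\log x$, with $\Lambda(1)=1$.

**Lemma 3.** *For all $x>0$ and $r\in\mathbb R$, $\;x\psi(r)+\psi(-r)\ge\Lambda(x)r^2$. Consequently, for all $k,h>0$,*

$$(1-k)(x-1)r-kh\,[x\psi(r)+\psi(-r)]\le\frac{(k-1)^2}{4kh}\,(x-1)\log x. \tag{8}$$

*Proof.* Write $n(r)=x\psi(r)+\psi(-r)$. The function

$$\frac{n(r)}{r^2}=\int_0^1(1-s)\big(xe^{rs}+e^{-rs}\big)\,ds$$

is convex in $r$. If $x=1$, it is even, and its minimum is $1$. Otherwise let $r_0=-\log x$. Then $n(r_0)=(1-x)r_0$ and $n'(r_0)=2(1-x)$. The derivative of $n(r)/r^2$ therefore vanishes at $r_0$, where the function equals $\Lambda(x)$. This proves the first claim. For (8), maximize the quadratic $(1-k)(x-1)r-kh\Lambda(x)r^2$ over $r$. ∎

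### A.3 Proof of Lemma 2

Fix a date and a state, and drop $t$. Extend $x_n$ and $r_n$ to immobile types, for which $x_n=1$. Put

$$\omega_f=\log\frac{q'_f}{q_f},\qquad p_n=\log\frac{P_n(q')}{P_n(q)},\qquad G_n=\sum_f\lambda_{nf}\omega_f-p_n .$$

Then $r_n=\log(w'_n/w_n)-p_n$, and $G_n\ge0$ by Assumption 1.

**Two aggregate inequalities.** By (1) and then Jensen's inequality,

$$\sum_nw_nL_n\sum_f\lambda_{nf}\omega_f=\sum_nL_n\sum_fq_fb_{nf}\omega_f\le\sum_nw_nL_n\log\frac{w'_n}{w_n}.$$

Hence $\sum_nw_nL_n(G_n-r_n)\le0$.

Next, Assumption 1 at $q'$ and Jensen's inequality give $e^{-p_n}\le\sum_f\lambda'_{nf}q_f/q'_f$. Multiply by $w'_nL'_n$, sum over $n$, and use (1) for the primed equilibrium. This gives $\sum_nw'_nL'_ne^{-p_n}\le\sum_nw_nL'_n$, which is $\sum_nw_nL_nx_n(e^{r_n}-1)\le0$.

Adding the two inequalities yields

$$\sum_nw_nL_n\big[(x_n-1)r_n+x_n\psi(r_n)+G_n\big]\le0. \tag{9}$$

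Exchanging the roles of the two equilibria and dropping the nonnegative $G$ terms yields

$$\sum_nw'_nL_n\big[(x_n-1)r_n+\psi(-r_n)\big]\le0. \tag{10}$$

If all $x_n$ equal one, (9) forces all $r_n$ to be zero. This proves (iv).

The terms for immobile types in (9) and (10) are nonnegative, so both inequalities remain true when summed over market cells only. Non-market cells contribute zero to $Q$ and a nonnegative amount to $J$. All sums below are over market cells. The vectors $q$ and $q'$ can be rescaled separately without changing $r$ or $G$.

**Part (i).** Let $K^2=\max\{R,R'\}$ and $C=C(K^2)$. Rescale so that all $w_i$ and $w_i'$ lie in $[1/K,K]$. Subtracting half of the left sides of (9) and (10) from $Q$ gives $Q\le\sum_iL_iH(w_i,w'_i,x_i,r_i)$, where

$$H(k,k',x,r)=\Big(1-\frac{k+k'}2\Big)(x-1)r-\frac12\big[kx\psi(r)+k'\psi(-r)\big].$$

It suffices to prove $H\le C(x-1)\log x$. Since $H$ is affine in $(k,k')$, we need only check the four corners of $[1/K,K]^2$.

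If $k=k'\in\{K,1/K\}$, the bound is (8) with $h=1/2$.

At the other two corners, $(k+k')/2=1+C$. Put $D=(1-x)(r+\log x)$. Then

$$H=C(x-1)\log x+CD-\frac12\big[kx\psi(r)+k'\psi(-r)\big].$$

The functions $x\psi(r)$ and $\psi(-r)$ are convex and nonnegative, and both have slope $1-x$ at $r=-\log x$. Each is therefore at least $\max\{D,0\}$. It follows that half of the bracket is at least $(1+C)\max\{D,0\}\ge CD$, as required.

**Part (ii).** Rescale so that all $w_i$ lie in $[1,R]$. By (9),

$$Q\le\sum_iL_i\big[(1-w_i)(x_i-1)r_i-w_ix_i\psi(r_i)\big].$$

For $k\ge1$,

$$(1-k)(x-1)r-kx\psi(r)\le(k-1)\big[r-x(e^r-1)\big]\le(k-1)(x-1-\log x),$$

where the last step maximizes over $r$. Finally, $x-1-\log x\le(x-1)\log x$, because $x-1\le x\log x$.

**Part (iii).** In the gravity model, $\sum_j\lambda_{ij}e^{\theta(p_i-\omega_j)}=1$. Therefore

$$G_i=\frac1\theta\sum_j\lambda_{ij}\psi\big(\theta(p_i-\omega_j)\big)\ge\frac{\lambda_{ii}}\theta\psi(-\theta r_i)\ge\lambda_{ii}\psi(-r_i).$$

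The last step uses $\theta\ge1$, the convexity of $\psi$, and $\psi(0)=0$. Put $k_i=w_i/\bar w$. By (9) and $\lambda_{ii}\le1$,

$$Q\le\sum_iL_i\Big\{(1-k_i)(x_i-1)r_i-k_i\lambda_{ii}\big[x_i\psi(r_i)+\psi(-r_i)\big]\Big\}.$$

Applying (8) with $h=\lambda_{ii}$ completes the proof. ∎

## B Details for Multiplicity

### B.1 Choosing Fundamentals

Fix populations $\bar L$ and an equilibrium of (1) at $\bar L$. Let $\mu_t$ be stochastic matrices, taking finitely many values, such that each $F_t=\operatorname{diag}(\bar L)\mu_t$ is symmetric and positive semidefinite with positive entries. Set

$$\kappa_{ijt}=-\nu\log\frac{F_{ijt}}{\sqrt{F_{iit}F_{jjt}}},\qquad V_{j,t+1}=\frac\nu{2\beta}\log F_{jjt},\qquad V_0=V_1,$$

and choose the amenities $A_{it}$ to satisfy (2). Then the constant path $\bar L$ is an equilibrium with migration shares $\mu_t$. The migration costs are finite, symmetric and nonnegative. All fundamentals are bounded, and they are constant if $\mu_t$ is. Any bounded solution of (6) that is consistent with (1) and the law of motion for $L$ gives another equilibrium.

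### B.2 From an Eigenvalue to a Second Equilibrium

Consider a static economy in which all cells are market cells. Suppose that at populations $\bar L_ie^{\ell_i}$, equation (1) has a solution that is smooth in $\ell$ near zero. Let $r(\ell)$ be the change in log real incomes from $\ell=0$, and let $M=Dr(0)$. Partition the cells into groups, and let $\Pi$ replace each coordinate of a vector by its $\bar L$-weighted group average.

**Lemma 4.** *Suppose that the restriction of $(I-\Pi)M$ to the range of $I-\Pi$ has a simple real eigenvalue $g>\Gamma$, and that its other eigenvalues have real part below $g$. Then, for any $\delta>0$, there are fundamentals as in Appendix B.1 with a second equilibrium that starts from $\bar L$ and satisfies $|\log(L'_{it}/\bar L_i)|\le\delta$ for all $i$ and $t$.*

*Proof.* Let $a_T=\sum_{t=1}^T\beta^t/\nu$. Since $g>\Gamma$, we can choose $T$ with $a_T(\alpha+g)>1$. For $s,\varepsilon\in[0,1]$, let

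$$\mu_0=(1-\varepsilon)\big[(1-s)I+s\Pi\big]+\varepsilon\mathbf 1\bar L^\top,\qquad \mu_t=(1-\varepsilon)I+\varepsilon\mathbf 1\bar L^\top\quad(1\le t<T),$$

and let $\mu_t=\mathbf 1\bar L^\top$ for $t\ge T$. For $\varepsilon>0$, these matrices meet the requirements of Appendix B.1.

Define a map $\Phi$ on small vectors $\ell=(\ell_1,\dots,\ell_T)$ as follows. Set $\Delta U_t=\alpha\ell_t+r(\ell_t)$ for $1\le t\le T$, and $\Delta U_0=0$. Solve (6) backward from $v_{T+1}=0$. Propagate $\bar L$ forward with the resulting shares $\mu'_t$, and put $\Phi_{it}=\log(L'_{it}/\bar L_i)$.

The map is smooth in $(\ell,s,\varepsilon)$, and $\Phi(0)=0$. For $\varepsilon>0$, any fixed point extends to an equilibrium with $v_t=0$ and $L'_t=\bar L$ for $t>T$, because every row of $\mu'_T=\mu_T$ equals $\bar L^\top$.

At $\varepsilon=0$, nobody moves at dates $1,\dots,T-1$. Linearizing at $\ell=0$ gives, for each $t$,

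$$dv_1=\sum_{j=1}^T\beta^{j-1}(\alpha I+M)\,d\ell_j,\qquad d\Phi_t=\frac\beta\nu(I-\mu_0^2)\,dv_1 .$$

The second formula uses the symmetry of $F_0$. Moreover, $I-\mu_0^2=(2s-s^2)(I-\Pi)$. By the identity $\det(I-AB)=\det(I-BA)$,

$$\det\big(I-D\Phi(0)\big)=\prod_\gamma\big[1-(2s-s^2)\,a_T(\alpha+\gamma)\big],$$

where $\gamma$ runs over the eigenvalues in the statement, with multiplicity.

This determinant equals one at $s=0$. It is negative at some $s_1\in(0,1)$ just beyond the point where the factor for $g$ changes sign, since the other factors still have positive real part there. Fix $\varepsilon>0$ small enough to preserve both signs.

On every sufficiently small ball around zero, the map $\ell\mapsto\ell-\Phi(\ell)$ has Brouwer degree $1$ at $s=0$ and degree $-1$ at $s=s_1$. By homotopy invariance, it has a zero on the boundary of the ball for some $s\in(0,s_1)$. This zero gives the second equilibrium. ∎

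The hypothesis of Lemma 4 survives small changes in $M$. For small $\delta$, the income ratio in the second equilibrium is uniformly close to its value at $\bar L$.

### B.3 Proof of Proposition 3

Choose a rational $K=m_r/m_p>1$ with $K^2<R$ and $C(K^2)>\Gamma$. Place $m_r+m_p$ factors on a circle. Call $m_r$ of the links between neighboring factors *rich* and the other $m_p$ *poor*.

The link from $f$ to $f+1$ carries two cells:

- Workers in cell $f^+$ own factor $f+1$ and consume only factor $f$.
- Workers in cell $f^-$ own factor $f$ and consume only factor $f+1$.

On a rich link, each worker owns $K^2$ units, and each cell has population $c$. On a poor link, each worker owns one unit, and each cell has population $Kc$. The constant $c$ normalizes total population to one. Assumption 1 holds because every log price index is linear in $\log q$.

Equation (1) says that factor incomes are stationary for an irreducible Markov chain on the circle. It therefore has a unique solution up to scale, which is smooth in the populations. At $\bar L$, the solution is $q=\mathbf 1$, and the income ratio is $K^2$. The total income $y_f$ of each cell on link $f$ is $y=Kc$ on poor links and $Ky$ on rich links.

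Equation (1) is equivalent to the statement that the total income of $f^+$ minus that of $f^-$ is the same on every link. Let $\phi$ be the first-order change in this difference, and let $d_f=\ell_{f^+}-\ell_{f^-}$. To first order,

$$y_f(\omega_{f+1}-\omega_f+d_f)=\phi,\qquad r_{f^\pm}=\pm(\omega_{f+1}-\omega_f).$$

The price differences sum to zero around the circle, so

$$(M\ell)_{f^\pm}=\pm\Big(\frac\phi{y_f}-d_f\Big),\qquad\phi=\frac{\sum_fd_f}{\sum_f1/y_f}.$$

The cells fall into four classes, by rich or poor and by plus or minus. All four classes have the same total population. Let the first group consist of the poor plus cells and the rich minus cells, and let the second group consist of the rest. The range of $I-\Pi$ is the direct sum of three invariant subspaces:

1. Consider the vectors that sum to zero within each class. Here $\phi=0$, and the eigenvalues are $0$ and $-2$.
2. Consider the vector equal to $1$ on poor cells and $-1$ on rich cells. Here all $d_f$ vanish, and the eigenvalue is $0$.
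3. Consider the vector $z$ equal to $1$ on plus cells and $-1$ on minus cells. Here $d_f=2$ and $\phi=(K+1)y$. So $Mz$ equals $K-1$ on poor plus cells and $1-1/K$ on rich minus cells, with the opposite values in the second group.

In the third case, subtracting group means gives

$$(I-\Pi)Mz=\frac{(K-1)-(1-1/K)}2\,z=C(K^2)\,z .$$

Thus $C(K^2)>\max\{\Gamma,0\}$ is a simple eigenvalue and exceeds all the others. Lemma 4 completes the proof. ∎

**Remark 3.** In this construction, two cells supply each good as perfect substitutes. Combining their labor in a CES aggregate with trade elasticity $\theta$ changes $M$ by $O(1/\theta)$. Proposition 3 therefore also holds within multi-sector gravity models with cell-specific consumption shares, in which each cell supplies its own factor.

### B.4 Proof of Proposition 4(a)

Choose $K>1$ with $K^2<R$ and

$$g=\frac{(K-1)^2}{(1+\theta)(K+1)^2}>\Gamma .$$

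Take populations proportional to $(1,K,1,K)$ and wages $(K^2,1,K^2,1)$. Income shares $y$ are then proportional to $(K,1,K,1)$. Let $S^0$ take $y$-weighted averages within the trade blocs $\{1,4\}$ and $\{2,3\}$. Let the expenditure shares be $S=(1-\eta)S^0+\eta\mathbf 1y^\top$.

For $\eta\in(0,1)$, the matrix $X=\operatorname{diag}(y)S$ is symmetric and positive semidefinite with positive entries. These flows are generated by

$$\tau_{ij}^{-\theta}=\frac{X_{ij}}{\sqrt{X_{ii}X_{jj}}}\le1,\qquad (w_j/Z_j)^{-\theta}=\sqrt{X_{jj}}.$$

For log wage changes $\omega$, the log price changes are $p_i(\omega)=-\theta^{-1}\log\sum_jS_{ij}e^{-\theta\omega_j}$. The equation

$$(1+\theta)\omega+\theta p(\omega)=-\ell$$

has a unique solution by the contraction principle, and the solution is smooth in $\ell$. It clears markets, because symmetry of $X$ makes the sales of location $j$ equal to

$$\sum_iX_{ij}e^{\ell_i+\omega_i+\theta p_i-\theta\omega_j}=e^{-\theta\omega_j}\sum_iX_{ji}e^{-\theta\omega_i}=y_je^{-\theta\omega_j-\theta p_j}=y_je^{\ell_j+\omega_j}.$$

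Hence $M=-(I-S)\big((1+\theta)I+\theta S\big)^{-1}$, which tends to $-(I-S^0)/(1+\theta)$ as $\eta\to0$.

Let the migration groups be $\{1,2\}$ and $\{3,4\}$. The range of $I-\Pi$ is spanned by $z_\pm=(K,-1,\pm K,\mp1)$. On the first group, $(I-\Pi)u=\frac{u_1-u_2}{K+1}(K,-1)$, and similarly on the second. The first two coordinates of $-(I-S^0)z$ are

$$\frac{z_4-z_1}{K+1}\qquad\text{and}\qquad\frac{K(z_3-z_2)}{K+1}.$$

It follows that in the limit, $z_-$ has eigenvalue $g$ and $z_+$ has eigenvalue $-1/(1+\theta)$. Lemma 4 applies for small $\eta>0$. ∎

### B.5 Proof of Proposition 4(b)

Let $K=\sqrt R$. There is a domestic factor with price $q$ and a foreign factor with price $q_*$. All preferences are Cobb–Douglas.

- A worker in cell 1 owns $K^2$ domestic units and spends the share $1/K$ on the foreign factor.
- A worker in cell 2 owns one domestic unit and spends everything on the foreign factor.
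- The immobile household owns the single foreign unit and spends half of its income on each factor.

The income ratio is always $R$. If $z$ is the population of cell 1, then (1) gives $q_*/q=2(1+(K-1)z)$. Up to a constant, $\log(c_1/c_2)$ therefore equals the increasing function

$$f(z)=(1-1/K)\log\big(1+(K-1)z\big).$$

Let $\bar z=1/(1+\sqrt K)$. Then

$$g:=\bar z(1-\bar z)f'(\bar z)=(1-K^{-1/2})^2>\Gamma=\frac{\nu(1-\beta)}\beta .$$

Apply Appendix B.1 with $\bar L=(\bar z,1-\bar z)$ and the constant matrix $\mu=\rho I+(1-\rho)\mathbf 1\bar L^\top$, where $\rho=\sqrt\beta$. This gives constant fundamentals and a steady state.

**A monotone map.** Put

$$\pi_i(u)=\frac{\mu_{i1}e^u}{\mu_{i1}e^u+\mu_{i2}},\qquad h(u)=\log\frac{\mu_{11}e^u+\mu_{12}}{\mu_{21}e^u+\mu_{22}}.$$

Then $h(0)=0$, $h'=\pi_1-\pi_2\in(0,1)$ and $h'(0)=\rho$. Given a path $z=(z_t)_{t\ge1}$ in $[\bar z,1]$, let $D$ be the unique bounded solution of

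$$D_t=f(z_t)-f(\bar z)+\nu h(\beta D_{t+1}/\nu).$$

This is the equation for $v_{1t}-v_{2t}$ implied by (6). Define $\Phi(z)$ by $\Phi_0=\bar z$ and

$$\Phi_t=\Phi_{t-1}\,\pi_1(\beta D_t/\nu)+(1-\Phi_{t-1})\,\pi_2(\beta D_t/\nu).$$

The map $\Phi$ is increasing and fixes the constant path $\bar z$, so it maps the complete lattice $[\bar z,1]^{\mathbb N}$ into itself. Flow utilities are bounded, so (2) has a unique bounded solution along any path. Every fixed point of $\Phi$ is therefore an equilibrium.

**A second fixed point.** Vary only $z_1,\dots,z_T$. We have

$$\bar z\mu_{11}\mu_{12}+(1-\bar z)\mu_{21}\mu_{22}=(1-\rho^2)\bar z(1-\bar z).$$

Hence the Jacobian of $(\Phi_1,\dots,\Phi_T)$ at the steady state has the positive entries

$$W_{ts}=\frac{\beta g}\nu(1-\rho^2)\sum_{j=1}^{\min\{t,s\}}\rho^{t-j}(\beta\rho)^{s-j}.$$

The similar matrix with entries $\beta^{(t-s)/2}W_{ts}$ is symmetric, since these entries equal $\frac{\beta g}\nu(1-\beta)\sum_{j}\beta^{t-j}\beta^{s-j}$. Its Rayleigh quotient at the vector of ones is

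$$\frac{\beta g(1-\beta)}{\nu T}\sum_{j=1}^T\Big(\sum_{t=j}^T\beta^{t-j}\Big)^2\longrightarrow\frac g\Gamma>1\qquad\text{as }T\to\infty.$$

For large $T$, the Perron–Frobenius theorem thus gives a strictly positive vector $u$ with $Wu>u$ in every coordinate.

Set $z^0_t=\bar z+\epsilon u_t$ for $t\le T$, and $z^0_t=\bar z$ afterward. For small $\epsilon>0$, we have $\Phi(z^0)\ge z^0$. Tarski's theorem gives a fixed point $z\ge z^0$, which differs from the steady state. ∎

## C Details for Caliendo, Dvorkin and Parro (2019)

In that model, the factors are labor in each region-sector and structures in each region. Non-employment is a non-market cell, and $\alpha=0$. Rentiers own fixed shares of a global portfolio of structures, so they are immobile households. The same is true of workers in countries that are modeled as a single labor market.

Three relations determine prices:

- The log unit cost in a region-sector is, up to a constant, a weighted average of the log wage, the log rent and the log prices of sectoral composites. The first two have positive total weight.
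- The log price of a composite has the form $-\theta^{-1}\log\sum_ja_je^{-\theta u_j}$, where the $u_j$ are log unit costs and $\theta>0$ is the sector's trade elasticity.
- The log consumer price index is, up to a constant, a weighted average of log composite prices.

The vector $p$ of log composite prices therefore solves $p=\mathcal T(p,\log q)$. The map $\mathcal T$ is smooth, nondecreasing and jointly concave, and it is a contraction in $p$.

Starting from a constant, every iterate of $\mathcal T$ is nondecreasing and concave in $\log q$, and so is the limit. The limit is smooth by the implicit function theorem. Homogeneity follows because adding a constant to both arguments of $\mathcal T$ adds it to the value. This establishes Assumption 1. By Shephard's lemma, $\lambda_{nf}$ is the direct and indirect share of factor $f$ in the spending of household $n$, so goods and factor market clearing imply (1).
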